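\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\iper}{\mathrm{iper}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\FEt}{FEt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

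\begin{document}
\title{Moduli of formal torsors in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p>0$. We construct the moduli stack of $G$-torsors over $K$ for every finite \'etale group scheme $G$. When $K$ has characteristic zero, it is the limit along Frobenius of a single Deligne--Mumford stack of finite type over the residue field, and its dimension is the valuation of $|G|$. This solves a problem of Yasuda. It also extends and refines the P-moduli spaces which Tonini and Yasuda constructed for power series fields. The stack is obtained by contracting stacks of filtered orders. We then show that Fr\"ohlich's module resolvent is lower semicontinuous on it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tonini and Yasuda \cite[Theorem 1.1]{TY2} proved that, for every finite group $G$, the $G$-torsors over $k((t))$ have a strong P-moduli space, which is a countable disjoint union of affine varieties. Such a space is determined only up to universal homeomorphisms and cutting into locally closed pieces. This suffices for the integrals of the wild McKay correspondence, but it does not record how torsors degenerate. Their proof starts from the moduli stack constructed in \cite{TY1}, following Harbater \cite{Har}, for semidirect products of a $p$-group and a tame cyclic group. That construction rests on Artin--Schreier theory.

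Yasuda asked for a moduli stack for all finite groups, and for a moduli space over local fields of characteristic zero such as $\mathbb Q_p$ \cite[Problems 8.1 and 8.2]{Yas}. For the second question, the closest earlier work we know concerns commutative $G$, where Serre \cite{Se1} and B\'egueri \cite{Beg} made $H^1(K,G)$ into a perfect algebraic group. Our main aim is to answer the second question for all $G$ by constructing the moduli stack itself. The argument works in both characteristics.

Let $K$ be a complete discretely valued field with ring of integers $\cO$, uniformizer $\pi$, normalized valuation $\ord$ and perfect residue field $k$ of characteristic $p>0$. For a $k$-algebra $R$ put
\[
\cO_R=\begin{cases}\cO\otimes_{W(k)}W(R)&(\car K=0),\\ R[[\pi]]&(\car K=p),\end{cases}
\qquad K_R=\cO_R[1/\pi].
\]
Let $\Delta_G(R)$ be the groupoid of $G$-torsors over $K_R$. For a Deligne--Mumford (DM) stack $\cX$ over $k$, its \emph{ind-perfection} $\cX^\iper$ is the direct limit of the relative Frobenius morphisms $\cX\to\cX^{(p)}\to\cX^{(p^2)}\to\cdots$.

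\begin{thm}[Section \ref{sec:moduli}]\label{thm:main}
Let $G$ be a finite \'etale group scheme over $K$.
\begin{enumerate}
\item If $\car K=0$, then $\Delta_G\cong\cX^\iper$ for a DM stack $\cX$ of finite type over $k$ with affine diagonal, and
\[\dim\cX=\ord(|G|).\]
\item If $\car K=p$, then $\Delta_G$ is the union of an increasing sequence of substacks $\cX_s^\iper$, where each $\cX_s$ is a DM stack of finite type over $k$ with affine diagonal. On perfect algebras the inclusions are closed immersions.
\item The functor of isomorphism classes of $\Delta_G$ has a strong P-moduli space which is a countable disjoint union of affine schemes of finite type over $k$. If $\car K=0$, the union is finite.
\end{enumerate}
\end{thm}

For $K=\F_p((t))$, assertion (3) gives back \cite[Theorem 1.1]{TY2} over every field of characteristic $p$ by base change. Unlike the stacks of \cite{TY1}, ours cannot in general be separated (Example \ref{exa:nonsep}). Proposition \ref{prop:nonreduced} extends the construction, on perfect algebras, to non-reduced finite group schemes (compare \cite[Problem 8.3]{Yas}).

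The difficulty is that the ring of integers of a torsor does not vary continuously in families. We replace it by an arbitrary order with a multiplicative filtration. Let $X_s$ be the locus where the Swan conductor is at most $s$. The filtered orders of conductor $s$ form a DM stack $Z_s$, which is proper over $X_s$ by Zhu's theorem on the Witt vector Grassmannian \cite{Zhu}. An explicit determinant on $Z_s$ vanishes exactly over $X_{s-1}$. On the complement, $Z_s\to X_s$ is an isomorphism, and the normal forms of Eisenstein polynomials due to Krasner and Monge \cite{Mon} give a finite affine cover. These facts allow us to contract $Z_s$ onto $X_s$ and to argue by induction on $s$. The contraction is modelled on Artin's theorem \cite{Art} and on Keel's use of Frobenius in \cite{Kee}.

With a topology on $\Delta_G$ at hand, one can ask whether the weighting function $v$ of the wild McKay correspondence is upper semicontinuous \cite[Problem 7.2]{Yas}. We show that it is lower semicontinuous, and in general not upper semicontinuous (Theorem \ref{thm:v}).

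\section{Notation, terminology and convention}

The letter $C$ denotes an algebraically closed field over $k$. The perfection $R^\pf$ of a ring $R$ is its direct limit along Frobenius. An affine scheme is \emph{pfp} if it is the perfection of one of finite type over $k$. Unless we say otherwise, test rings $R$ are perfect $k$-algebras and stacks are defined on the category of such rings.

A stack is \emph{finitary} if it commutes with filtered colimits of rings. An affine perfect scheme is finitary exactly when it is pfp. A \emph{v-stack} is a stack for the v-topology of \cite{BS}, in which \'etale coverings and proper surjections are coverings. Perfect schemes are v-sheaves \cite[Theorem 4.1]{BS}.

For an algebraic stack $\cX$ of finite type over $k$, we write $\cX^\pf$ for its restriction to perfect algebras. A \emph{perfect DM stack} is a stack $\cX^\pf$ with $\cX$ a DM stack of finite type with affine diagonal. We call $\cX$ a \emph{model}. Then $\cX^\pf$ is the inverse limit of Frobenius twists of $\cX$. Hence the two have the same \'etale site, every function on $\cX^\pf$ has a $p^i$-th power defined on $\cX$, and morphisms descend to suitable models.

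A morphism of finitary stacks is \emph{proper} if its base change to any pfp affine scheme is the perfection of a proper morphism of algebraic spaces. A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS}. In particular, a proper morphism whose geometric fibers are single points is an isomorphism.

\section{Perfect Deligne--Mumford stacks}

In this section we give three criteria for a stack to be a perfect DM stack. The last one is the contraction theorem.

\begin{lem}\label{lem:model}
Let $X$ be a stack for the \'etale topology and let $S\to X$ be an affine \'etale surjection from a pfp affine scheme. Then $X$ is a perfect DM stack. If $S\to X$ is finite, then $X$ has a model whose coarse moduli space is affine and of finite type.
\end{lem}

\begin{proof}
Write $H^0$ for rings of functions. Choose a finitely generated subalgebra $B\subset H^0(S)$ with perfection $H^0(S)$. For an affine scheme $V$ \'etale over $X$, the ring $H^0(V\times_XS)$ is the perfection of a unique \'etale $B$-subalgebra $M(V)$. Define a ring $D(V)$, functorially in $V$, by the exact sequence
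\[
0\to D(V)\to H^0(V)\to H^0(V\times_XS)/M(V).
\]
Its perfection is $H^0(V)$. Let $V'\to V$ be affine and \'etale. Tensoring the sequence with the \'etale $D(V)$-algebra corresponding to $V'$ gives the sequence for $V'$, so this algebra is $D(V')$. Hence $\Spec D(-)$ turns $S\times_XS\rightrightarrows S$ into an \'etale groupoid of affine schemes with the given perfection.

For a large power $q$ of $p$ we have $B^q\subset D(S)\subset B$, the second inclusion by restriction to the identity section. So $D(S)$ is finitely generated, and the quotient of the groupoid is a model. If the groupoid is finite, the spectrum of its ring of invariants is the coarse space.
\end{proof}

Consequently, a finitary stack which is affine over a perfect DM stack is a perfect DM stack. We say that a stack has \emph{unramified inertia} if, for every automorphism of an $R$-point, the locus where it is the identity is open and closed in $\Spec R$.

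\begin{lem}\label{lem:quotient}
Let $Z=[S/H]$ be the quotient of a pfp affine scheme by a pfp affine group scheme. If $Z$ is a v-stack with unramified inertia, then it is a perfect DM stack.
\end{lem}

\begin{proof}
Coactions are locally finite, so the action is the perfection of an action of a smooth affine group $H_0$ on an affine scheme $S_0$ of finite type. The Artin stack $\cZ=[S_0/H_0]$ has affine and quasi-finite diagonal.

We use a construction of Keel and Mori \cite[\S\S3--4]{KM}. There is a quasi-finite flat surjection $V\to\cZ$ from an affine scheme. Let $\cH\to\cZ$ parametrize the open and closed subschemes of $V$ which are finite and surjective over the base. This morphism is representable, separated, \'etale and of finite type. The universal subscheme $V'$ is a quasi-affine scheme, finite and flat over $\cH$. So $\cH$ is separated, with finite inertia.

By hypothesis, the non-identity points of the inertia form a closed set. Thus the geometric points of $\cH$ without nontrivial automorphisms form an open substack, by which we replace $\cH$. It still surjects onto $\cZ$. Indeed, the automorphisms of a geometric point $z$ act freely on the points of the fiber $V_z$, so a single component of $V_z$ defines a point of this open substack.

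Let $M$ be the coarse space of $\cH$. Then $V'\to M$ is finite and surjective, and $V'\times_\cH V'\to V'\times_MV'$ is finite and bijective on geometric points. The latter map is therefore an isomorphism on perfections. Both $M^\pf$ and $\cH^\pf$ are v-stacks, the second because it is schematic over $Z$. Hence $\cH^\pf\cong M^\pf$, and we apply Lemma \ref{lem:model} to an affine \'etale covering of $M^\pf$.
\end{proof}

\begin{thm}[Contraction]\label{thm:contraction}
Let $X$ be a finitary v-stack with affine diagonal, $Y\subset X$ a closed substack, and $Z\to X$ a proper morphism which is an isomorphism over $X\setminus Y$. Suppose that:
\begin{enumerate}
\item $Y$ and $Z$ are perfect DM stacks;
\item $E=Z\times_XY$ is the zero locus of a function $f$ on $Z$;
\item $Z\setminus E$ has a morphism to an affine space with finite geometric fibers.
\end{enumerate}
Then $X$ is a perfect DM stack.
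\end{thm}

\begin{proof}
Fix an \'etale surjection $Y'\to Y$ from a pfp affine scheme and put $E'=Z\times_XY'$. We shall construct a pfp affine scheme, \'etale over $X$, whose restriction to $Y$ is $Y'$. Together with an atlas of $X\setminus Y\cong Z\setminus E$, it gives an atlas as in Lemma \ref{lem:model}.

\emph{Step 1: making the boundary negative.}
Choose a reduced model $\cZ$ of $Z$. After taking powers, $f$ is defined on $\cZ$ and the coordinates $g_i$ of the morphism in (3) are defined on $\cU=\{f\ne0\}\subset\cZ$. For large $a$, the functions $f$ and $f^ag_i$ define a morphism $\cZ\to\A^N$ which is quasi-finite over $\{f\neq0\}$.

By Raynaud--Gruson \cite[I, 5.2.2 and 5.7.10]{RG}, a morphism of finite type which is quasi-finite over an open subset of a Noetherian base has quasi-finite strict transform under some blow-up centered outside this subset. Apply this to an atlas of $\cZ$. We get a blow-up $\mathbb B\to\A^N$ in an ideal $J$. Multiplying $J$ by $f$, we may assume that its zero set is $\{f=0\}$.

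Replace $\cZ$ by the closure of $\cU$ in $\cZ\times_{\A^N}\mathbb B$. The hypotheses are preserved. Now $f$ is a non-zerodivisor and $\cZ\to\mathbb B$ is quasi-finite. The ideal $\cI=J\cO_\cZ$ is invertible, has zero locus $E$, and is the pullback of an ample line bundle on $\mathbb B$.

\emph{Step 2: a formal neighborhood of $E'$.}
Let $\cZ_j\subset\cZ$ be defined by $f^j$. The \'etale morphism $E'\to E$ is the perfection of compatible \'etale morphisms $Z'_j\to\cZ_j$. Since $E'\to Y'$ is proper, $Z'_j$ is a separated algebraic space. It is quasi-finite over $\mathbb B$, so it is a scheme on which the pullback of $\cI$ is ample. The $Z'_j$ define a formal scheme $\mathfrak Z$ without $f$-torsion.

Let $y_1,\dots,y_r$ be the coordinates of a closed immersion $Y'\to(\A^r)^\pf$. We are free to replace them by their $p^i$-th powers. Such powers are defined on any given closed subscheme $V(\cI^j)\subset\mathfrak Z$ and make it proper over $\A^r$. By Serre vanishing, $H^1(V(\cI),\cI^j/\cI^{j+1})=0$ for all $j\ge j_0$. We arrange that the $y_i$ are defined on $V(\cI^{j_0})$. They then lift to $\mathfrak Z$.

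Put $P=k[f,y_1,\dots,y_r]$ and let $\hat P$ be its $f$-adic completion. The formal scheme $\mathfrak Z$ is proper over $\hat P$ and has an ample line bundle. By \cite[III, 5.4.5]{EGA}, it is the completion of a projective $\hat P$-scheme $\tilde Z$, again without $f$-torsion. Morphisms from an excellent scheme to $\cZ$ correspond to right exact tensor functors on coherent sheaves \cite[Theorem 1.1]{HR}. So, by Grothendieck's existence theorem, $\mathfrak Z\to\cZ$ comes from a morphism $\tilde Z\to\cZ$ over $k[f]$.

\emph{Step 3: approximation.}
The morphism $\gamma\colon\tilde Z\to\cZ\otimes_{k[f]}\hat P$ has the following property.
\begin{itemize}
\item[($*$)] \'Etale locally, its source is the zero scheme of $r$ functions on an affine scheme \'etale over its target.
\end{itemize}
It suffices to check this near the points where $f=0$, since they include all closed points of $\tilde Z$. There $\gamma$ is unramified, so it is locally a closed immersion into an \'etale scheme \cite[IV, 18.4.7]{EGA}. Modulo $f$, this immersion embeds an \'etale $\cZ_1$-scheme in a smooth one of relative dimension $r$. Its ideal thus has $r$ local generators modulo $f$. As $\tilde Z$ has no $f$-torsion, they lift to local generators by Nakayama's lemma.

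By Popescu's theorem \cite[Tag 07GC]{St}, $\hat P$ is a filtered colimit of smooth $P$-algebras. The projective scheme $\tilde Z$, the morphism $\gamma$ and property ($*$) descend to one of them, say $Q$. The map $Q\to\hat P/f=P/f$ lifts to $Q\to P'$ for some \'etale $P$-algebra $P'$ with $P'/f=P/f$ \cite[Tag 07M7]{St}. Base change gives a projective $P'$-scheme $Z'$ and a morphism $Z'\to\cZ\otimes_{k[f]}P'$ which satisfies ($*$) and agrees with $\gamma$ modulo $f$.

Locally, $Z'$ is cut out by $r$ equations in a smooth $\cZ$-scheme of relative dimension $r$. It is unramified over $\cZ$ along $f=0$, hence \'etale there by the Jacobian criterion. By properness, after inverting an element of $1+fP'$ it is \'etale over $\cZ$ everywhere. The closed fibers of $Z'\to\Spec P'$ over $\{f\ne0\}$ are proper and quasi-finite over $\A^N$, hence finite. So $Z'[1/f]$ is finite over $P'[1/f]$, and in particular affine.

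\emph{Step 4: the chart.}
Let $Y_0\subset\A^r=\Spec P'/f$ be the reduced closed subscheme with perfection $Y'$, and let $E_0=(Z'_1)_{\mathrm{red}}$. Define the finite $P'$-scheme
\[
T=\Spec\bigl(H^0(Z')\times_{H^0(E_0)}H^0(Y_0)\bigr).
\]
The morphism $Z'\amalg Y_0\to T$ is proper and dominant, hence surjective, and it is an isomorphism over $\{f\ne0\}$. The morphism $Y_0\to T$ is a closed immersion because $P'\to H^0(Y_0)$ is onto. Its image is $\{f=0\}$, because $E_0\to T$ factors through it.

We now pass to perfections without changing notation. The schemes $E'$, $Z'$, $Y'$, $T$ form an abstract blow-up square, so the v-stack $X$ satisfies
\[X(T)=X(Z')\times_{X(E')}X(Y')\]
(see \cite[Theorem 2.9]{BS}). We obtain an affine morphism $T\to X$ with $T\times_XY=Y'$. The map $Z'\to T\times_XZ$ of proper $T$-spaces is bijective on geometric points: both sides are $T[1/f]$ over $\{f\ne0\}$ and $E'$ over $Y'$. It is therefore an isomorphism. Thus $T\to X$ becomes \'etale after base change along the proper surjection $Z\amalg Y\to X$.

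This implies that $T\to X$ is \'etale. Indeed, let $S\to X$ be a morphism from a pfp affine scheme. Then $T_S\to S$ is quasi-finite. Let $S'$ be a strict henselization of $S$, and let $T'$ be the localization of $T_{S'}$ at a point of the closed fiber. It is open and closed in $T_{S'}$ and integral over $S'$. Its pullback to the proper $S'$-space $(Z\amalg Y)_{S'}$ is finite \'etale. This pullback has degree one over the closed fiber, hence everywhere. So $T'\to S'$ is a universal homeomorphism, that is, an isomorphism. Therefore $T_S\to S$ is \'etale.
\end{proof}

\section{Some results on the rings $K_R$}

For perfect $R$, every element of $K_R$ has a unique Teichm\"uller expansion $\sum_{i\gg-\infty}[a_i]\pi^i$. Hence its order is an upper semicontinuous function on $\Spec R$, and membership in $\cO_R$ can be checked at geometric points. It follows that the order of a unit of $K_R$ is locally constant, that $\cO_R$ is integrally closed in $K_R$, and that $K_R$ and $R$ have the same idempotents.

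Finite projective $K_R$-modules satisfy v-descent in $R$ by Ivanov \cite[\S5]{Iva}. So do finite projective $\cO_R$-modules, by \cite[Theorem 4.1]{BS} and d\'evissage modulo powers of $\pi$. In particular, the category $\FEt(K_R)$ of finite \'etale $K_R$-algebras satisfies v-descent.

\begin{lem}\label{lem:fet}
The functor $R\mapsto\FEt(K_R)$ is finitary. For every $k$-algebra $R$, perfect or not, $\FEt(K_R)\to\FEt(K_{R^\pf})$ is an equivalence.
\end{lem}

\begin{proof}
If a ring $B$ is henselian along a non-zerodivisor $\pi$ and has completion $\hat B$, then $\FEt(B[1/\pi])\cong\FEt(\hat B[1/\pi])$ \cite[Proposition 5.4.53]{GR}. For a filtered system of perfect algebras $R_i$, we apply this to $B=\varinjlim\cO_{R_i}$ and get the first assertion.

For the second, let $R=R_0\to R_1\to\cdots$ be the Frobenius system, with the $k$-structures twisted so that the maps are $k$-linear. Put again $B=\varinjlim\cO_{R_i}$. It suffices to see that $B$ is henselian, has no $\pi$-torsion and satisfies $B/\pi=R^\pf$, and that each $\FEt(K_{R_i})\to\FEt(K_{R_{i+1}})$ is an equivalence.

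In characteristic $p$, the assertions on $B$ are clear. The transition map, composed in either order with $\pi\mapsto\pi^p$, is the absolute Frobenius, which induces the identity on $\FEt$.

In characteristic zero, the transition maps come from the Witt vector Frobenius $F$, and $FV=VF=p$. So they are isomorphisms after inverting $p$. The same relations show that $\varinjlim W(R_i)$ has no $p$-torsion and that $p\varinjlim W(R_i)=\varinjlim VW(R_i)$. Since $W(R)$ is henselian along $VW(R)$ with quotient $R$, and $\cO$ is finite free over $W(k)$, the assertions on $B$ follow.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $G$ be a finite \'etale group scheme over $K$ of order $n$. Then $\Delta_G$ is a finitary v-stack with affine diagonal and unramified inertia. The morphism $\Delta_G\to\Delta_{S_n}$ given by the underlying \'etale algebra of degree $n$ is affine.
\end{lem}

\begin{proof}
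By the above, $\Delta_G$ is a finitary v-stack. The fibers of the diagonal and of $\Delta_G\to\Delta_{S_n}$ have the form $R'\mapsto\Hom_{K_R}(D,K_{R'})$ for a finite \'etale $K_R$-algebra $D$. Choose generators of $D$ which are integral over $\cO_R$. Their images lie in $\cO_{R'}$, and their relations impose closed conditions on the Teichm\"uller coefficients. So this functor is affine. Two homomorphisms $D\to K_{R'}$ agree on an open and closed subset of $\Spec K_{R'}$, and such a subset comes from $\Spec R'$.
\end{proof}

A \emph{lattice} in a finite projective $K_R$-module $N$ is a finite projective $\cO_R$-submodule $\Lambda$ with $\Lambda[1/\pi]=N$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item Lattices, and the condition that a given linear map sends one lattice into another, are compatible with filtered colimits in $R$.
\item Let $V$ be a valuation ring with fraction field $C$, and $N$ a finite projective $K_V$-module. Every lattice $\Lambda_C$ in $N\otimes K_C$ comes from a unique lattice in $N$, namely $N\cap\Lambda_C$.
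\end{enumerate}
\end{lem}

\begin{proof}
(1) If $R=\varinjlim R_i$, then $\cO_R$ is the completion of $B=\varinjlim\cO_{R_i}$. By Beauville--Laszlo gluing \cite{BL}, lattices over $\cO_R$ and maps between them correspond to those over $B$. These descend to some $\cO_{R_i}$.

(2) If $N$ is free, existence is the valuative criterion for the affine Grassmannian, which is ind-proper. This is classical in characteristic $p$ and is \cite[Theorem 1.4]{Zhu} in characteristic zero. Any extension equals $N\cap\Lambda_C$, because $K_V\cap\cO_C=\cO_V$. In general choose $N'$ with $N\oplus N'$ free, and a lattice $\Lambda'_C$ in $N'\otimes K_C$. Then $(N\cap\Lambda_C)\oplus(N'\cap\Lambda'_C)$ is a lattice extending $\Lambda_C\oplus\Lambda'_C$, and we take its first summand.
\end{proof}

\section{Filtered orders}

In this section $G$ is a constant group of order $n$ and $X=\Delta_G$. We identify a torsor with its algebra $A$. For a lattice $\Lambda\subset A$, the discriminant of a local basis is a unit of $K_R$. Its order $d(\Lambda)$ is thus locally constant on $\Spec R$.

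\begin{defn}
Let $n=em$. A \emph{filtered order of period $e$} in $A\in X(R)$ is a decreasing sequence of $G$-stable lattices $(\Lambda_i)_{i\in\mathbb Z}$ such that
\[
1\in\Lambda_0,\qquad\Lambda_i\Lambda_j\subset\Lambda_{i+j},\qquad\Lambda_{i+e}=\pi\Lambda_i,
\]
and each $\gr_i=\Lambda_i/\Lambda_{i+1}$ is a projective $R$-module of rank $m$. Its \emph{conductor} is $d(\Lambda_0)-n+m$. We denote by $Z_{e,s}$ the stack of torsors with a filtered order of period $e$ and conductor $s$, and we put $Z_s=\coprod_{e\mid n}Z_{e,s}$.
\end{defn}

For $A\in X(C)$, let $A^\circ$ be the integral closure of $\cO_C$ in $A$. The powers of its Jacobson radical form the \emph{canonical} filtered order. Its period is the ramification index. Its conductor $\sw(A)\geq0$ is the Swan conductor of the regular representation. If $\car K=0$, the usual bound on the different \cite[III, \S6]{Se2} gives
\begin{equation}\label{eq:bound}
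\sw(A)\le n\ord(n).
\end{equation}

A basis $(b_{a,j})$ of $\Lambda_0$, with $0\le a<e$ and $1\le j\le m$, is \emph{adapted} if $b_{a,1},\dots,b_{a,m}$ lie in $\Lambda_a$ and give a basis of $\gr_a$. Adapted bases exist Zariski locally on $\Spec R$.

\begin{lem}\label{lem:Z}
The stack $Z=Z_{e,s}$ is a perfect DM stack, and $Z\to X$ is proper.
\end{lem}

\begin{proof}
By the previous section, $Z$ is a finitary v-stack with unramified inertia. As in \cite{Zhu}, we add level structures. Let $\tilde Z$ classify objects of $Z$ with an adapted basis. Such an object is given by the matrices of the unit, the multiplication and the $G$-action, whose entries lie in $\cO_R$. The axioms are closed conditions on their Teichm\"uller coefficients. Prescribing the order of the discriminant adds closed conditions and inverts one function. Being a torsor is then an open and closed condition. So $\tilde Z$ is an affine scheme.

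We have $Z=[\tilde Z/H]$, where $H(R)\subset\mathrm{GL}_n(\cO_R)$ is the group of changes of adapted basis. For $r\ge1$, let $H_r\subset H$ consist of the matrices congruent to $1$ modulo $\pi^r$. The stack $[\tilde Z/H_r]$ classifies objects with an adapted basis modulo $\pi^r$, so it is finitary. We claim that it is affine for large $r$.

The morphism $\tilde Z\to[\tilde Z/H_1]$ factors through the spectrum of a pfp subalgebra $B$ of $H^0(\tilde Z)$. Over $B$, the basis modulo $\pi$ lifts to an adapted basis. We thus get morphisms $\sigma\colon\tilde Z\to\Spec B\to\tilde Z$ and $h\colon\tilde Z\to H_1$ with $z=h(z)\sigma(z)$. For large $r$, the group $H_r$ fixes $B$ pointwise. For $g\in H_r$, the element $h(gz)^{-1}gh(z)$ then stabilizes $\sigma(z)$. It defines an automorphism of an object of $Z$ over $H_r\times\tilde Z$, which is trivial where $g=1$. Since $H_r$ is geometrically connected and the inertia is unramified, it is trivial everywhere. Thus $h$ is $H_r$-equivariant.

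Let $\Sigma\subset H_1$ be the closed subscheme of matrices whose expansions have no terms of degree $\ge r$. Multiplication $H_r\times\Sigma\to H_1$ is an isomorphism. Hence $[\tilde Z/H_r]\cong h^{-1}(\Sigma)$ is affine, as claimed. Being finitary, it is pfp. Its quotient by $H/H_r$ is $Z$, which is therefore a perfect DM stack by Lemma \ref{lem:quotient}.

Let $S\to X$ be a morphism from a pfp affine scheme. Then $Z\times_XS$ is finitary and affine over $Z\times S$, and its objects have no nontrivial automorphisms. So it is the perfection of an algebraic space of finite type, and we can use the valuative criterion. Let $V$ be a valuation ring with fraction field $C$, and let $A\in X(V)$. By Lemma \ref{lem:lattice}, the members of a filtered order in $A\otimes K_C$ extend uniquely, by intersection with $A$. The extensions are again $G$-stable, multiplicative and periodic. Since the $d(\Lambda_i)$ are constant on $\Spec V$, the conductor is $s$ and all fibers of the finitely presented $V$-modules $\gr_i$ have dimension $m$. As $V$ is reduced, the $\gr_i$ are projective.
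\end{proof}

We next define a function $f$ on $Z_{e,s}$. The ring $\gr_0$ is finite locally free over $R$, and we let $\Tr$ be its trace. Given an adapted basis, write its discriminant as $\pi^{d(\Lambda_0)}u$, and let $\bar u\in R^*$ be the residue of $u$. Put
\[
f=\bar u^{-1}\,\det\bigl(\Tr(b_{0,i}b_{0,j})\bigr)_{i,j}\;\prod_{a=1}^{e-1}\det\bigl(\Tr(\pi^{-1}b_{a,i}b_{e-a,j})\bigr)_{i,j}.
\]
Suppose that a change of adapted basis acts on $\gr_a$ by $h_a$. It multiplies both $\bar u$ and the product of the determinants by $\prod_a\det(h_a)^2$. So $f$ is well defined.

\begin{lem}\label{lem:swan}
Let $(A,\Lambda_\bullet)\in Z_{e,s}(C)$. Then $\sw(A)\le s$, and the following are equivalent: $\sw(A)=s$; the filtered order is canonical; $f\neq0$.
\end{lem}

\begin{proof}
Let $\Lambda'_\bullet$ be the canonical filtered order and $e'$ its period. For $x\in A$, let $\nu(x)$ be the least valuation of an eigenvalue of $x$. If $x\in\Lambda_i$, then $x^e/\pi^i\in\Lambda_0$ is integral, so $\nu(x)\ge i/e$. Hence, for every real number $a$,
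\[
\Lambda_{\lceil ea\rceil}\subset\{\nu\ge a\}=\Lambda'_{\lceil e'a\rceil}.
\]
Since $d(\Lambda_i)=d(\Lambda_0)+2mi$, we have $\int_0^1d(\Lambda_{\lceil ea\rceil})\,da=s+2n$, and similarly for $\Lambda'_\bullet$. Therefore
\[
s-\sw(A)=2\int_0^1\operatorname{length}\bigl(\Lambda'_{\lceil e'a\rceil}/\Lambda_{\lceil ea\rceil}\bigr)\,da.
\]
This gives the inequality and the equivalence of the first two conditions.

The condition $f\ne0$ says that the pairings $\gr_i\times\gr_{-i}\to C$, $(x,y)\mapsto\Tr(xy)$, are all perfect. This holds for the canonical filtered order, whose graded ring is $C[T^{\pm1}]^m$. Conversely, if the pairings are perfect, then $\bigoplus\gr_i$ has no nonzero homogeneous nilpotents. For $x\in\Lambda_i\setminus\Lambda_{i+1}$ we then have $x^N\notin\Lambda_{Ni+1}$ for all $N\geq1$. As $\pi^cA^\circ\subset\Lambda_0$ for some $c$, this forces $\nu(x)=i/e$. So the filtered order is canonical.
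\end{proof}

The next proof carries out in families the reduction of Eisenstein polynomials due to Krasner and Monge \cite{Mon}.

\begin{lem}\label{lem:stratum}
The open substack $U=\{f\neq0\}\subset Z_{e,s}$ has a finite \'etale covering by a pfp affine scheme.
\end{lem}

\begin{proof}
Over $U$ the filtered order is canonical in each geometric fiber. So $\gr_0$ is finite \'etale over $R$, the $\gr_0$-module $\gr_1$ is invertible, and $\gr_i=\gr_1^{\otimes i}$. Let $U_{(1)}\to U$ parametrize an $R$-point of $\Spec\gr_0$ together with an element of the corresponding summand of $\gr_1$ whose $e$-th power is the class of $\pi$. Since our rings are perfect, $U_{(1)}\to U$ is finite, \'etale and surjective.

Consider an $R$-point of $U_{(1)}$. The chosen idempotent lifts to $\Lambda_0$ and defines a factor $B$ of rank $e$. Its stabilizer $I\subset G$ is locally constant, and $A$ is induced from the $I$-torsor $B[1/\pi]$. For any lift $\varpi\in B$ of the chosen element of $\gr_1$, we have $B=\cO_R[\varpi]$ and $B/\varpi=R$. The characteristic polynomial of $\varpi$ has the form
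\[
P_\varpi(T)=\prod_{g\in I}(T-g\varpi)=T^e+\sum_{a\ge1}\sum_{b=0}^{e-1}[c_{ae+b}(\varpi)]\,\pi^aT^b,\qquad c_e(\varpi)=-1.
\]
Let $i(g)$ be the $\varpi$-adic order of $g\varpi-\varpi$. For $g\neq1$ these are upper semicontinuous functions on $\Spec R$ with constant sum $d(\Lambda_0)/m$. So they are locally constant, and we may treat them as constant. Then $g\varpi-\varpi\in\varpi^{i(g)}B^*$ for $g\ne1$. Put $\rho(r)=\sum_{g\in I}\min(r,i(g))$, which is strictly increasing in $r$.

Let $r\ge2$ and $\varpi'=\varpi+\theta\varpi^r$, where $\theta\in B$ has residue $\bar\theta\in R$. For $i(g)\ge r$, let $\theta_g\in R$ be the residue of $(g\varpi-\varpi)/\varpi^r$. Then
\[
(P_\varpi-P_{\varpi'})(\varpi')=\prod_{g\in I}(\varpi'-g\varpi)\equiv Q_r(\bar\theta)\varpi^{\rho(r)}\pmod{\varpi^{\rho(r)+1}},
\]
where $Q_r(T)$ is a unit of $R$ times $\prod_{i(g)\ge r}(T-\theta_g)$. Comparing the lowest terms, we find
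\begin{equation}\label{eq:coeff}
c_j(\varpi')=c_j(\varpi)\quad(j<\rho(r)),\qquad c_{\rho(r)}(\varpi')=c_{\rho(r)}(\varpi)-Q_r(\bar\theta).
\end{equation}
The map $g\mapsto\theta_g$ is a homomorphism on the $p$-group $\{i(g)\ge r\}$, and each $\theta_g$ is zero or a unit. So, up to a unit, $Q_r$ is a $p^l$-th power of a monic separable additive polynomial, for some $l\geq0$. Over a perfect ring, the equation $Q_r(T)=c$ therefore defines a finite \'etale covering. It has degree one for $r>d(\Lambda_0)$.

Let $U_{(r)}\to U_{(1)}$ parametrize the lifts $\varpi$ modulo $\varpi^{r+1}$ with $c_{\rho(2)}=\dots=c_{\rho(r)}=0$. By \eqref{eq:coeff} this is well defined, and $U_{(r)}\to U_{(r-1)}$ is a finite \'etale covering, which is an isomorphism for large $r$. So $U_{(\infty)}=\varprojlim U_{(r)}$ is a finite \'etale covering of $U$.

Fix $I$ and the numbers $i(g)$, for which there are finitely many choices. A point of $U_{(\infty)}$ then amounts to a polynomial $P$ of the above form with $c_{\rho(r)}=0$ for all $r\ge2$, together with an action of $I$ on $\cO_R[T]/(P)$ such that $gT-T$ is a unit times $T^{i(g)}$ for $g\ne1$. These requirements are closed conditions on Teichm\"uller coefficients, together with the invertibility of finitely many of them. Hence $U_{(\infty)}$ is affine. It is finitary, so it is pfp.
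\end{proof}

\section{The moduli stack of formal torsors}\label{sec:moduli}

For constant $G$, let $X_s\subset\Delta_G$ be the substack of torsors all of whose geometric fibers satisfy $\sw\le s$. For a non-constant finite \'etale group scheme $G$ of order $n$, let $X_s$ be the preimage of the corresponding substack of $\Delta_{S_n}$.

\begin{thm}\label{thm:perfect}
Each $X_s$ is a closed substack of $\Delta_G$ and a perfect DM stack. We have $\Delta_G=\bigcup_sX_s$, and $\Delta_G=X_s$ for large $s$ if $\car K=0$. The stack $X_s\setminus X_{s-1}$ has a model whose coarse space is affine and of finite type.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:diagonal} and \ref{lem:model}, it suffices to treat constant $G$, provided that for the last assertion we find a finite \'etale covering by a pfp affine scheme.

Let $S\to\Delta_G$ be a morphism from a pfp affine scheme. By Lemma \ref{lem:swan}, the locus in $S$ where $\sw\le s$ is the union of the images of $Z_0,\dots,Z_s$ after base change to $S$. It is closed by Lemma \ref{lem:Z}. It is all of $S$ as soon as it contains the finitely many generic points. Since $\Delta_G$ is finitary, the $X_s$ are closed substacks with union $\Delta_G$. They are finitary v-stacks with affine diagonal. In characteristic zero the sequence stabilizes by \eqref{eq:bound}.

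By Lemma \ref{lem:swan}, the proper morphism $Z_s\to X_s$ has single points as geometric fibers over $X_s\setminus X_{s-1}$, so it is an isomorphism there. By the same lemma, the preimage of $X_{s-1}$ is $\{f=0\}$. Lemma \ref{lem:stratum} now gives the required covering of $X_s\setminus X_{s-1}$. The resulting affine coarse space provides hypothesis (3) of Theorem \ref{thm:contraction}. Starting from $X_{-1}=\emptyset$, that theorem shows by induction that every $X_s$ is a perfect DM stack.
\end{proof}

The closedness of $X_s$ is an analogue of the semicontinuity theorem of Deligne and Laumon \cite{Lau}. For commutative $G$, the next formula goes back to B\'egueri \cite{Beg}.

\begin{prop}\label{prop:dim}
If $\car K=0$, then $\dim\Delta_G=\ord(|G|)$.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. Weil restriction to $W(k)[1/p]$ changes neither side of the formula, so we may assume that $K=W(k)[1/p]$. The absolute Galois group of $K_C$ is prosolvable and has cohomological dimension at most one, so it is projective \cite[I.5.9 and II.3.3]{Se3}.

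Suppose first that $G$ is a simple Galois module over $\F_\ell$. If $\ell\ne p$, then $H^1(K,G)$ is finite, because the Galois group is an extension of a procyclic group by a pro-$p$ group. So the dimension is zero. If $\ell=p$, wild inertia acts trivially, so $G$ descends to $W(\F)[1/p]$ for some finite field $\F$. For a finite extension $\F_q$ of $\F$, Tate's Euler characteristic formula \cite[II.5.7]{Se3} gives
\[
\sum_{x\in\Delta_G(\F_q)/\cong}\frac1{|\mathrm{Aut}(x)|}=\frac{|H^1(K_{\F_q},G)|}{|H^0(K_{\F_q},G)|}=|H^2(K_{\F_q},G)|\;q^{\ord(|G|)}.
\]
By local duality, $1\le|H^2|\le|G|$. The Lang--Weil estimates, applied to the coarse spaces of the strata, give the formula.

Next let $1\to N\to G\to G'\to1$ be exact. By projectivity, every $G'$-torsor over $K_C$ lifts to $G$. Hence each geometric fiber of $\Delta_G\to\Delta_{G'}$ is $\Delta_{N'}$ for some twist $N'$ of $N$ over $K_C$. By induction on $|G|$, simultaneously for all $k$, the formula holds for solvable $G$.

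In general, $G$ is given by an action of a finite quotient $\Gamma$ of the Galois group on $G_0=G(\bar K)$. The stack $\Delta_G$ is the fiber of $\Delta_{G_0\rtimes\Gamma}\to\Delta_\Gamma$ over the corresponding point. Let $H\subset G_0\rtimes\Gamma$ be a solvable subgroup which surjects onto $\Gamma$. By the solvable case, the fiber of $\Delta_H\to\Delta_\Gamma$ over this point has dimension $\ord(|H\cap G_0|)$. These fibers map quasi-finitely to $\Delta_G$, and they cover it by prosolvability. So $\dim\Delta_G=\max_H\ord(|H\cap G_0|)$.

Let $P$ be a Sylow $p$-subgroup of $G_0$. Its normalizer in $G_0\rtimes\Gamma$ surjects onto $\Gamma$ by the Frattini argument. We lift the Galois group to this normalizer. The image, together with $P$, generates a subgroup $H$ as above with $\ord(|H\cap G_0|)=\ord(|G|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cX_s$ be a model of $X_s$. For an arbitrary $k$-algebra $R$, we have $\Delta_G(R)=\Delta_G(R^\pf)$ by Lemma \ref{lem:fet}. We also have $\cX_s(R^\pf)=\cX_s^\iper(R)$, because $\cX_s$ is finitely presented. So (1) and (2) follow from Theorem \ref{thm:perfect} and Proposition \ref{prop:dim}.

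For (3), let $\cU_s$ be a model of $X_s\setminus X_{s-1}$ with affine coarse space $M_s$. Consider the morphisms
\[
\Delta_G\longleftarrow\coprod_s\cU_s\longrightarrow\coprod_sM_s.
\]
On isomorphism classes, both are bijective over algebraically closed fields. Both are epimorphisms for the sur topology of \cite{TY2}, whose coverings are the surjections locally of finite presentation. For the left one, note that an $R$-point of $\Delta_G$ comes from some $\cX_s^{(p^i)}$, and that for large $i$ this stack receives a surjection of finite type from $\cU_0\amalg\dots\amalg\cU_s$. By \cite[Lemma 4.14]{TY2}, morphisms with these two properties induce isomorphisms of the associated functors $(-)^{\mathrm P}$. Thus $\coprod_sM_s$ is a strong P-moduli space.
\end{proof}

\begin{exa}\label{exa:nonsep}
For every $K$, the stack $\Delta_{S_{p+2}}$ is not separated. Let $R=k[x]^\pf$ and
\[D=K_R[T]/(T^{p+1}+[x]T^p-\pi).\]
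The derivative of this polynomial has the roots $0$ and $-p[x]/(p+1)$. At both of them, the value of the polynomial lies in $\pi\cO_R^*$. So $D$ is \'etale, and $D\times K_R$ defines an $S_{p+2}$-torsor.

Where $x\neq0$, Hensel's lemma splits $D$ into the base field and a totally ramified extension of degree $p$. So the generic fiber of $D\times K_R$ has an automorphism exchanging two rational points. At $x=0$, the algebra $D$ is a tame extension of degree $p+1$, and every automorphism fixes the only rational point. Two sections agree on an open and closed set, so the generic automorphism does not specialize to $x=0$. Hence the diagonal is not proper.
\end{exa}

\begin{prop}\label{prop:nonreduced}
Let $\car K=p$ and let $G$ be any finite group scheme over $K$, with identity component $G^0$. On perfect algebras, the base change of $\Delta_G\to\Delta_{G/G^0}$ to any affine scheme is an increasing union of closed affine subschemes.
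\end{prop}

\begin{proof}
For a large power $q$ of $p$, the relative Frobenius factors as $G\to G/G^0\to G^{(q)}$. Let $\phi$ be the $q$-th power map of $K_R$. It is finite free and compatible with base change in the perfect ring $R$. Let $Q$ be a $G/G^0$-torsor over $K_R$ and $Q'$ the induced $G^{(q)}$-torsor.

For any lift $P$ of $Q$ to a $G$-torsor, the relative Frobenius of $P$ gives an isomorphism $Q'\cong\phi^*P$. It is the only one compatible with the projections to $\phi^*Q$, because $K_R$ is reduced. So, by flat descent, the lifts of $Q$ correspond to the descent data on $Q'$ along $\phi$ which induce the canonical one on $\phi^*Q$. By Weil restriction, these are the points of an affine $K_R$-scheme of finite presentation. Bounding the orders of the poles of its coordinates gives the required closed affine subschemes.
\end{proof}

\section{Semicontinuity of weighting functions}

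Let $G$ be a constant group, acting linearly on a free $\cO$-module $M$ with basis $m_1,\dots,m_r$. For $A\in\Delta_G(R)$, put $N_A=\Hom^G_\cO(M,A)$. By Galois descent, this is a projective $K_R$-module of rank $r$, compatible with base change, and $N_A\otimes_{K_R}A=\Hom_\cO(M,A)$. So for every basis $\xi=(\xi_i)$ of $N_A$, the element
\[\delta(\xi)=\Nm_{A/K_R}\det(\xi_i(m_j))\]
is a unit of $K_R$.

For $R=C$, let $\xi$ be a basis of the lattice $\Xi_A=\Hom_\cO^G(M,A^\circ)$, and let $\mathfrak m$ be a maximal ideal of $A^\circ$. The weighting functions are
\[
v(A)=\frac{\ord\delta(\xi)}{|G|},\qquad w(A)=r-\operatorname{rank}\bigl(\xi_i(m_j)\bmod\mathfrak m\bigr)-v(A).
\]
For $K=k((t))$ these are the functions of \cite[\S9]{TY2}, where $v$ is identified with Fr\"ohlich's module resolvent.

\begin{thm}\label{thm:v}
The functions $v$ and $w$ are constructible on each $X_s$, and the sets $\{v\le a\}$ are closed. For every $K$, there are $G$ and $M$ for which $v$ is not upper semicontinuous.
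\end{thm}

\begin{proof}
For constructibility, let $\Spec R$ be pfp and integral, and let $A\in\Delta_G(R)$. We show that $v$ and $w$ are generically constant. After localizing $R$, the Swan conductor is constant. Then $A$ has a filtered order $\Lambda_\bullet$ which is canonical in each geometric fiber. Over the fraction field of $R$, the lattice $N_A\cap\Hom(M,\Lambda_0)$ is a direct summand of $\Hom(M,\Lambda_0)$. By Lemma \ref{lem:lattice}, after localizing again, it extends to a free lattice $\Xi\subset N_A$ which lies in $\Hom(M,\Lambda_0)$ and is a direct summand modulo $\pi$. The geometric fibers of $\Xi$ are then the lattices defining $v$ and $w$. For a basis $\xi$ of $\Xi$, the order of $\delta(\xi)$ is constant, and the rank of $(\xi_i(m_j))$ modulo $\Lambda_1$ is generically constant.

It remains to see that $v$ cannot increase under specialization. Let $V$ be a valuation ring with fraction field $C$. Let $A\in\Delta_G(V)$ have generic fiber $A_\eta$ and special fiber $A_0$. By Lemma \ref{lem:lattice}, $\Xi_{A_\eta}$ extends to a lattice in $N_A$, say with basis $\xi$. The characteristic polynomials of the $\xi_i(m_j)$ have coefficients in $K_V\cap\cO_C=\cO_V$. So the specialization of $\xi$ spans a sublattice of $\Xi_{A_0}$. Since $\ord\delta(\xi)$ is constant on $\Spec V$, we get $v(A_0)\le v(A_\eta)$.

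Finally, for the regular representation we have $v(A)=d(A^\circ)/2$. This is at least $|G|/2$ for wild torsors and less than $|G|/2$ for tame ones. So in Example \ref{exa:nonsep} it drops at $x=0$.
\end{proof}

In particular, when $\car K=0$, the integrals $\int_{\Delta_G}\LL^{r-v}$ and $\int_{\Delta_G}\LL^{w}$, defined as in \cite[\S5]{TY2}, are finite sums.

\end{document}
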